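\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\mb}{M(\cB)}
\newcommand{\mlb}{M_{\mathrm{lin}}(\cB)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{\bf Real Stable Polynomials and Matroids:\\ Bounding Capacity by an Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straszak and Vishnoi attached a convex program, the $\cB$-capacity, to a polynomial $g$ and a set family $\cB$. They proved that it approximates the sum of the coefficients of $g$ over $\cB$ within a factor independent of $g$, provided that $g$ is real stable and $\cB$ consists of the bases of a matroid whose dual supports a strongly Rayleigh distribution. Their proof rests on Gurvits' capacity inequality.

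We give a direct proof of this finiteness theorem, about a page long. It runs an auction that lowers one variable at a time, and it uses only the partial fraction expansion of a logarithmic derivative, Euler's identity and one basis exchange. The strongly Rayleigh hypothesis is not needed: for every matroid of rank $n$ on $m$ elements, the capacity is at most $m^n$ times the coefficient of a single basis. The auction does not give the $e^m$-type constants that Straszak and Vishnoi obtain for particular matroids. An appendix proves those in full by the known method.
\end{abstract}

\section{Introduction}

Let $g$ be a homogeneous polynomial of degree $n\geq 1$ in $x_1,\ldots,x_m$ with nonnegative coefficients, and let $g_S$ be its coefficient at $x^S=\prod_{i\in S}x_i$. A family $\cB\subseteq\binom{[m]}{n}$ singles out some of these coefficients and leads to two tasks:
\begin{enumerate}
\item {\bf Optimization.} Estimate $\max_{S\in\cB}g_S$.
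\item {\bf Counting.} Estimate $g_\cB:=\sum_{S\in\cB}g_S$.
\end{enumerate}
Taking $g$ to be a product of linear forms gives the permanent. Taking $g=\det(\sum_i x_iv_iv_i^\top)$ gives constrained determinant maximization and constrained determinantal point processes. In both cases $g$ is \emph{real stable}: it has no zero whose coordinates all lie in the open upper half-plane. Straszak and Vishnoi \cite{SV17} approach both tasks through one convex program, so their results depend on bounding the gap of that program.

\parag{Related prior work.}
For $\cB=\{[m]\}$ the gap is at most $m^m/m!$ by Gurvits' inequality \cite{Gur08}; see \cite{LS10} for a concise account. Nikolov and Singh \cite{NS16} applied this inequality to partition matroids. The proof in \cite{SV17} multiplies $g$ by a second real stable polynomial, supported on the bases of the dual matroid, and applies the inequality to the product. Independently, Anari and Oveis Gharan \cite{AO17} proved a capacity bound for the inner product of two real stable polynomials. These arguments need a stable polynomial attached to the matroid, and some matroids, such as the Fano matroid, support none \cite{Bra07}.

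That restriction has since been removed. The basis polynomial of any matroid is strongly log-concave \cite{AOV21,BH20}, this class of homogeneous polynomials is closed under products \cite{BH20}, and Gurvits' inequality holds in it \cite{Gur09}. Together these results bound the gap by $m^m/m!$ for all matroids.

Two approaches to the optimization task avoid Gurvits' inequality. Brown et al.\ \cite{BLPST22} obtain a factor $n^{O(n)}$ for determinants by searching for cycles in an exchange graph. Bansal, Li, Singh and Xu \cite{BLSX26} obtain $e^{O(n)}$ for multiaffine real stable $g$ by iterative rounding. Their analysis uses maximum-entropy duality, the faces of two matroid polytopes and a dimension count for a Hessian.

\parag{Our contribution.}
We prove the finiteness theorem of \cite{SV17}, for all matroids, without any of this machinery. The method is the salary adjustment process of Kelso and Crawford \cite{KC82}. Auctions of this kind are well known for matroid intersection \cite{FZ95,SI95,BT24}, and our two lemmas are also standard. What we add is the observation that a real stable polynomial can act as one side of such an auction, together with an invariant that turns the outcome into a capacity bound. We have not found this argument in the literature.

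\subsection{Statement and Overview of Our Results}

Write $P(\cB)=\mathrm{conv}\{1_S:S\in\cB\}$ and $x^\theta=\prod_i x_i^{\theta_i}$.

\begin{definition}[$\cB$-capacity and approximation ratios \cite{SV17}]
Set
$$\capa_\cB(g)=\sup_{\theta\in P(\cB)}\ \inf_{x>0}\ \frac{g(x)}{x^\theta}.$$
Let $\mb$ be the supremum of $\capa_\cB(g)/g_\cB$ over real stable $n$-homogeneous $g$ with nonnegative coefficients and $g_\cB>0$. Let $\mlb$ be the same supremum over multiaffine $g$.
\end{definition}

Theorem 1.1 of \cite{SV17} states that $\mb<\infty$ when $\cB$ is the family of bases of a matroid and the dual family $\cB^\star=\{[m]\setminus S:S\in\cB\}$ is the support of a strongly Rayleigh distribution. We prove it in the following stronger form.

\begin{theorem}[Finiteness of $\mb$]\label{thm:main}
Let $\cB\subseteq\binom{[m]}{n}$ be the family of bases of any matroid. Every real stable $n$-homogeneous polynomial $g$ with nonnegative coefficients satisfies
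$$\capa_\cB(g)\ \leq\ m^n\cdot\max_{S\in\cB}g_S.$$
In particular, $\mlb\leq\mb\leq m^n$.
\end{theorem}

The choice $\theta=1_S$ shows that $g_S\leq\capa_\cB(g)$, so the theorem also bounds the gap for the optimization task.

To prove it, we look for weights $x>0$ and a basis $S$ with two properties: $S$ minimizes $x^S$ over $\cB$, and the term $g_Sx^S$ is a fixed fraction of $g(x)$. We maintain a minimizing basis $S$ and a subset $I\subseteq S$ that is already known to carry a large share of $g(x)$. As long as $I\neq S$, Euler's identity finds an element $j$ that can be added to $I$ at a cost of a factor $m$. We add it, lower its weight slightly, and let the matroid discard an element if it has to. Real stability ensures that neither the lowering nor the discarding harms the other elements of $I$.

\subsection{Discussion}

Compared with \cite{SV17}, the proof needs no dual matroid, no auxiliary polynomial and no second notion of capacity. It neither cites nor reproves Gurvits' inequality. Real stability enters only through the sign of one derivative (Lemma~\ref{lem:mono}), and the matroid only through one exchange (Lemma~\ref{lem:exchange}).

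The simplification concerns the finiteness theorem and not the best constants. Theorem 1.2 of \cite{SV17} gives $\mb\leq\kappa\, m^m/m!$, where $\kappa$ measures how far the strongly Rayleigh distribution is from uniform, and gives variants for linear and partition matroids. In general these bounds are incomparable with $m^n$. They contain the van der Waerden bound for permanents, with its sharp constant, and the auction does not recover them. Appendix~\ref{app:constants} proves all of them by a condensed form of the arguments in \cite{Gur08,NS16,SV17}. We claim no new idea there.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:counting} proves Theorem~\ref{thm:main} and does not use Appendix~\ref{app:constants}.

\section{Preliminaries}\label{sec:prelim}

\parag{Real Stable Polynomials.}
We write $\partial_i=\partial/\partial x_i$ and $\partial^J=\prod_{i\in J}\partial_i$. Call a homogeneous polynomial \emph{full} if every monomial of its degree has a positive coefficient. If $g$ is homogeneous and real stable with nonnegative coefficients, then for $\eps>0$ the polynomial
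$$g^\eps(x)=g(x_1+\eps\sigma,\ldots,x_m+\eps\sigma),\qquad \sigma=x_1+\cdots+x_m,$$
is full and real stable. Moreover $g^\eps(x)\geq g(x)$ for $x>0$, and $g^\eps\to g$ coefficientwise as $\eps\to0$.

\parag{Matroids.}
We use the usual notions of basis, circuit and span, and write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$. A basis is \emph{lightest at} $x>0$ if it minimizes $x^S$ over $S\in\cB$. For $\theta\in P(\cB)$, the number $\log x^\theta$ is an average of the numbers $\log x^S$, so
\begin{equation}\label{eq:average}
\min_{S\in\cB}x^S\ \leq\ x^\theta\ \leq\ \max_{S\in\cB}x^S.
\end{equation}

\section{Counting and Optimization}\label{sec:counting}

\subsection{Two Monotonicity Lemmas}

The first lemma is the Rayleigh inequality for stable polynomials \cite{Bra07}, which also appears as the monotonicity of barrier functions in \cite{MSS15}.

\begin{lemma}\label{lem:mono}
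Let $g$ be full and real stable of degree $n$. Then so is every derivative $\partial^Jg$ with $|J|\leq n$, of degree $n-|J|$. For $x>0$, $|J|<n$ and $j\in[m]$, the ratio
$$R_j(J,x)=\frac{\partial_j\partial^Jg(x)}{\partial^Jg(x)}$$
is nonincreasing in each coordinate of $x$, and nonincreasing in $J$ under inclusion.
\end{lemma}

\begin{proof}
Let $q$ be full and real stable of degree $d\geq1$, and let $z$ have all coordinates in the open upper half-plane. With the other coordinates fixed, $q$ is a polynomial of degree $d$ in $z_j$, whose roots $r_1,\ldots,r_d$ satisfy $\Im r_k\leq0$. Hence
$$f(z):=\frac{\partial_jq(z)}{q(z)}=\sum_{k=1}^d\frac1{z_j-r_k}$$
has negative imaginary part. So $\partial_jq$ is real stable, and it is clearly full. The first claim follows by induction.

For $x>0$ and small $t>0$, continuity gives $0\geq\Im f(x+\ii te_i)=t\,\partial_if(x)+O(t^2)$. Thus $\partial_if(x)\leq0$, that is, $q\,\partial_i\partial_jq\leq\partial_iq\,\partial_jq$ at $x$. For $q=\partial^Jg$, the first form is monotonicity in $x_i$. The second form gives $R_j(J+i,x)\leq R_j(J,x)$.
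\end{proof}

\begin{lemma}\label{lem:exchange}
If $S$ is lightest at $x$, and $x'$ is obtained from $x$ by lowering $x_j$, then $S+j$ contains a basis that is lightest at $x'$.
\end{lemma}

\begin{proof}
Among the lightest bases at $x'$, take $T$ with $|T\setminus S|$ smallest, and suppose $a\in T\setminus(S+j)$. Let $C$ be the circuit in $S+a$. Since $C-a$ spans $a$ and $T-a$ does not, some $b\in C-a$ lies outside the span of $T-a$. Then $S-b+a$ and $T-a+b$ are both bases. As $S$ is lightest at $x$, we get $x'_b\leq x_b\leq x_a=x'_a$. So $T-a+b$ is lightest at $x'$ and closer to $S$, a contradiction.
\end{proof}

\subsection{The Auction}

\begin{lemma}\label{lem:auction}
Let $g$ be full and real stable of degree $n$, and let $0<\rho<1$. There are $x>0$ and a basis $S$, lightest at $x$, such that $g_Sx^S\geq(\rho/m)^ng(x)$.
\end{lemma}

\begin{proof}
Put $F_J=\partial^Jg/g$. This is a product of $|J|$ of the ratios in Lemma~\ref{lem:mono}, so it is nonincreasing in $x$. We maintain weights $x\in(0,1]^m$, a basis $S$ and a subset $I\subseteq S$ such that
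\begin{itemize}
\item[(A)] $S$ is lightest at $x$, and $x_i=1$ for all $i\in S\setminus I$;
\item[(B)] $x^JF_J(x)\geq(\rho/m)^{|J|}$ for all $J\subseteq I$.
\end{itemize}
Start with $x=(1,\ldots,1)$, any basis $S$, and $I=\emptyset$. If we reach $I=S$, then (B) with $J=S$ proves the lemma, because $\partial^Sg=g_S$.

\emph{One step.} Suppose $I\neq S$. Euler's identity for $\partial^Ig$ gives $\sum_jx_jR_j(I,x)=n-|I|\geq1$. Choose $j\in[m]$, possibly in $I$, with
\begin{equation}\label{eq:bid}
x_jR_j(I,x)\geq 1/m.
\end{equation}
Let $x'$ be $x$ with $x_j$ replaced by $\rho x_j$. Let $S'\subseteq S+j$ be lightest at $x'$, as given by Lemma~\ref{lem:exchange}, and let $I'=(I+j)\cap S'$.

Property (A) persists because $S'\setminus I'\subseteq S\setminus(I+j)$. For (B), let $J\subseteq I'$. If $j\notin J$, then $J\subseteq I$, the monomial $x^J$ is unchanged, and $F_J$ has not decreased. If $j\in J$, then $K=J-j$ is a subset of $I$, and
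$$(x')^JF_J(x')\ \geq\ \rho\,x^JF_J(x)\ =\ \rho\cdot x^KF_K(x)\cdot x_jR_j(K,x)\ \geq\ \rho\cdot\Big(\frac\rho m\Big)^{|K|}\cdot\frac1m.$$
The last inequality uses (B) for $K$, then $R_j(K,x)\geq R_j(I,x)$ and \eqref{eq:bid}. So (B) persists.

\emph{Termination.} At the start of each step, (A) provides an $i$ with $x_i=1$. Therefore $e_i\leq x\leq(1,\ldots,1)$, and \eqref{eq:bid} implies
$$x_j\ \geq\ \frac{\partial^Ig(e_i)}{m\cdot\partial_j\partial^Ig(1,\ldots,1)}.$$
The right side is positive because $g$ is full, and it takes only finitely many values. So a weight is lowered only while it exceeds a fixed positive constant. Each lowering multiplies it by $\rho$, so the process stops.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:auction} to $g^\eps$, obtaining $x$ and $S$. By \eqref{eq:average}, every $\theta\in P(\cB)$ satisfies
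$$\frac{g(x)}{x^\theta}\ \leq\ \frac{g^\eps(x)}{x^S}\ \leq\ \Big(\frac m\rho\Big)^n\max_{T\in\cB}g^\eps_T.$$
The right side therefore bounds $\capa_\cB(g)$. Let $\eps\to0$ and $\rho\to1$.
\end{proof}

\appendix

\section{Quantitative Bounds for Particular Matroids}\label{app:constants}

Put $\varphi(k)=k^k/k!$, with $\varphi(0)=1$. A distribution is \emph{strongly Rayleigh} if its generating polynomial is real stable. We use Hurwitz's theorem in the following form: a nonzero polynomial that is a coefficientwise limit of polynomials of bounded degree, none of which has a zero with all coordinates in the open upper half-plane, has no such zero either.

\begin{theorem}[{\cite[Theorem 1.2]{SV17}}]\label{thm:bounds}
Let $\cB\subseteq\binom{[m]}{n}$ be the family of bases of a matroid.
\begin{enumerate}
\item {\bf Strongly Rayleigh.} Suppose $\cB^\star$ is the support of a strongly Rayleigh distribution whose nonzero probabilities differ by a factor of at most $\kappa$. Then $\mb\leq\kappa\,\varphi(m)$ and $\mlb\leq\kappa\,2^m$.
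\item {\bf Linear Matroids.} The same bounds hold if the dual matroid is represented by $v_1,\ldots,v_m\in\R^{m-n}$ and the numbers $\det(v_i:i\in T)^2$, for $T\in\cB^\star$, differ by a factor of at most $\kappa$.
\item {\bf Partition Matroids.} Suppose the bases take $b_j$ elements from each of the nonempty parts $P_1,\ldots,P_p$, and put $k_j=|P_j|-b_j$. Then
$$\mb\leq\frac{\varphi(m)}{\prod_j\varphi(k_j)}\leq e^{n+p}\Big(\frac mp\Big)^{p/2}\qquad\text{and}\qquad\mlb\leq\frac{\varphi(n)}{\prod_j\varphi(b_j)}.$$
\end{enumerate}
\end{theorem}

\begin{lemma}[Gurvits \cite{Gur08}]\label{lem:gurvits}
Let $q$ be real stable and $m$-homogeneous in $m$ variables, with nonnegative coefficients. Suppose $a>0$ and $q(x)\geq a\,x^{[m]}$ for all $x>0$. Then $a\leq\varphi(m)\,q_{[m]}$. If every variable has degree at most $2$, then also $a\leq2^mq_{[m]}$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a real-rooted polynomial of degree at most $d$, with nonnegative coefficients and $f(t)\geq\beta t$ for all $t>0$, where $\beta>0$. We claim that
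\begin{equation}\label{eq:univariate}
\beta\leq f'(0)\,\varphi(d)/\varphi(d-1).
\end{equation}
If $f(0)=0$, let $t\to0$. If $d=1$, let $t\to\infty$. Otherwise $f(t)=f(0)\prod_{r=1}^d(1+s_rt)$ with $s_r\geq0$ and $s:=\sum_rs_r=f'(0)/f(0)>0$. The AM-GM inequality gives $\beta t\leq f(0)(1+st/d)^d$. At $t=d/((d-1)s)$ this is \eqref{eq:univariate}, since $\varphi(d)/\varphi(d-1)=(d/(d-1))^{d-1}$.

Now let $q_k=(\partial^{[k]}q)(0,\ldots,0,x_{k+1},\ldots,x_m)$, and suppose $q_{k-1}\geq b\,x_k\cdots x_m$ on the positive orthant, with $b>0$. Fix $x_{k+1},\ldots,x_m>0$ and view $q_{k-1}$ as a polynomial $f(t)$ in $t=x_k$. It is the limit, as $\eps\to0$, of
$$(\partial^{[k-1]}q^\eps)(\ii\eps,\ldots,\ii\eps,\ t,\ x_{k+1}+\ii\eps,\ldots,x_m+\ii\eps),$$
so it is real-rooted by Lemma~\ref{lem:mono} and Hurwitz's theorem. By \eqref{eq:univariate},
$$q_k=f'(0)\geq b\,\frac{\varphi(d-1)}{\varphi(d)}\,x_{k+1}\cdots x_m,$$
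where we may take $d=m-k+1$, or $d=2$ under the degree hypothesis. Iterating from $q_0=q$ to $q_m=q_{[m]}$ proves both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Fix $g$ as in the definition of $\mb$, and fix $\theta\in P(\cB)$. Let $a=\inf_{x>0}g(x)/x^\theta$, which we may assume is positive. Suppose $h$ is real stable and $(m-n)$-homogeneous with nonnegative coefficients, and that
\begin{itemize}
\item its square-free coefficients are at most $\kappa$ on $\cB^\star$ and vanish elsewhere;
\item $h(x)\geq\lambda x^{1-\theta}$ for all $x>0$, where $\lambda>0$.
\end{itemize}
Then $gh\geq a\lambda\,x^{[m]}$ and $(gh)_{[m]}\leq\kappa g_\cB$. Lemma~\ref{lem:gurvits} gives $a\leq\kappa\,\varphi(m)\,g_\cB/\lambda$. If $g$ and $h$ are both multiaffine, $2^m$ may replace $\varphi(m)$.

For part 1, take $h$ to be the generating polynomial, scaled so that its least nonzero coefficient is $1$. Since $1-\theta\in P(\cB^\star)$, inequality \eqref{eq:average} allows $\lambda=1$.

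For part 2, do the same with $\det(\sum_ix_iv_iv_i^\top)$. Its coefficients are the squared minors, by the Cauchy--Binet formula. It is real stable because a complex symmetric matrix with positive definite imaginary part is invertible.

For part 3, take $h=\prod_j(\sum_{i\in P_j}x_i)^{k_j}/k_j!$ and $\kappa=1$. We have $\sum_{i\in P_j}(1-\theta_i)=k_j$, so for $k_j>0$ the AM-GM inequality gives
$$\sum_{i\in P_j}x_i\ \geq\ \sum_{i\in P_j}(1-\theta_i)x_i\ \geq\ k_j\prod_{i\in P_j}x_i^{(1-\theta_i)/k_j}.$$
Thus $\lambda=\prod_j\varphi(k_j)$ is admissible. The second bound on $\mb$ follows from $\varphi(m)\leq e^m$, from $1/\varphi(k_j)\leq e^{1-k_j}\sqrt{|P_j|}$, and from $\prod_j|P_j|\leq(m/p)^p$.

Finally, let $g$ be multiaffine. For each part $P_j$, introduce $b_j$ new variables and substitute their mean for every $x_i$ with $i\in P_j$. If $b_j=0$, substitute $0$. By the AM-GM inequality, the resulting polynomial $q$ in $n$ variables is at least $a$ times the product of these variables. It is real stable, by Hurwitz's theorem if some $b_j$ is $0$. Its coefficient $q_{[n]}$ equals $g_\cB/\prod_j\varphi(b_j)$. Lemma~\ref{lem:gurvits} now gives $a\leq\varphi(n)\,g_\cB/\prod_j\varphi(b_j)$.
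\end{proof}

\end{document}
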